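\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\mathop{\rm Tr}\nolimits}

\begin{document}

\begin{center}
{\LARGE\bf Brane to brane gravity mediation\\[2mm]
from strongly coupled hidden sectors}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{6mm}
\centerline{\bf Abstract}
\begin{quote}
Loops of 5D supergravity give a universal squared mass $m_0^2$ to scalars
sequestered from supersymmetry breaking. In the minimal set-up it is negative for
an elementary $F$-term, and positive if $D$-terms are large enough. For a strongly
coupled hidden sector its sign was left open, and was expected to require a lattice
computation.

We determine it analytically. We write $m_0^2=\kappa\,\omega V$, where $\kappa>0$ is
the known loop coefficient and $V$ is the hidden vacuum energy, and show that in
many theories anomalies fix the number $\omega$. For the `non-calculable' SU(5) and
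SO(10) models we find $\omega=8/13$ and $\omega=4/11$, up to perturbative corrections
at the compactification scale. The squared mass is therefore positive. It is also
positive for an infinite family of SU($N$) models, and for a confining model in which
supersymmetry is broken by a single composite $F$-term. If the hidden sector is near
an interacting fixed point, the graviton loop couples to it through its mixed
gravitational anomalies. With the radius stabilized by gaugino condensation, $m_0^2$
is predicted in terms of the gravitino mass and the radius, and can lift the sleptons
of anomaly mediation.
\end{quote}

\section{Introduction}

An extra dimension can explain why soft terms respect flavor. If quarks and leptons
live on one boundary of $S^1/\mathbb{Z}_2$ and supersymmetry is broken on the other,
locality forbids contact terms between the two sectors~\cite{RS}. The soft terms then
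come from anomaly mediation~\cite{RS,GLMR} and from finite loops of bulk supergravity.
Anomaly mediation makes the sleptons tachyonic, so the fate of the simplest models
depends on the sign of the loops.

The loops were computed by Rattazzi, Scrucca and Strumia~\cite{RSS} and by Buchbinder
et al.~\cite{Buch}, after a computation of the radion term in~\cite{GR}. For a hidden
chiral field with auxiliary component $F$, the brane-to-brane mass is
$m_0^2=-\kappa|F|^2$ with $\kappa>0$. A positive total was obtained in~\cite{RSS} with
the help of the radion, given a large localized Einstein term or a Planckian hidden
VEV. Warping does not change the sign of $\kappa$~\cite{warp}. Positive masses can
arise at tree level in six dimensions or with additional bulk multiplets~\cite{FLL,DG}.

The work closest to ours is by Gr\'egoire, Rattazzi and Scrucca~\cite{GRS}. They kept
the minimal bulk, included weakly coupled hidden gauge fields, and found
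\begin{equation}
m_0^2=\kappa\,(D^2-|F|^2)\;.
\label{DF}
\end{equation}
They also exhibited models in which $D^2>|F|^2$ for suitable charges and couplings.
Eq.~(\ref{DF}) does not apply to the most economical hidden sectors, such as SU(5) with
a ${\bf 10}+\bar{\bf 5}$ and SO(10) with a $\bf 16$~\cite{ADS1,MV,Mur}. These have one
parameter and no weakly coupled description at low energy. Ref.~\cite{GRS} raised the
question of the sign for the SU(5) model, and concluded that the relevant condensate
would have to be computed on the lattice.

In this paper we compute that condensate in units of the vacuum energy. This is all
one needs, because the vacuum energy is traded for the gravitino mass when the
cosmological constant is cancelled. Our tool is the dependence of the strong scale on
the wave functions of the matter fields. It was used by Arkani-Hamed and
Rattazzi~\cite{AR} to map soft masses from an electric theory to its infrared free
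description, and was reformulated in terms of the $R$-symmetry in~\cite{LR,ABK}. We apply
it to the vacuum energy, for which no infrared description is required. We then extend
the gravitational coupling itself to hidden sectors that are strongly coupled already
at the compactification scale.

Section 2 describes the model and anticipates the results. In section 3 we relate the
soft mass to the vacuum energy. In section 4 we derive a sum rule and test it, and in
section 5 we apply it. Section 6 deals with interacting fixed points. Section 7 includes
the radion and anomaly mediation, and section 8 contains our conclusions.

\section{Outline}

\subsection{The model}

The bulk contains minimal ungauged supergravity, with no localized kinetic terms. We
call $T$ the radion and set $\ell=T+T^\dagger=2\pi R$. The visible chiral fields are $Q$,
with scalar components $q$, and the hidden ones are $X_i$. Gauge superfields are left
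implicit. The tree-level kinetic function is
\begin{equation}
\Omega=-3M_5^3\,\ell+Q^\dagger Q+\Omega_h\;,\qquad \Omega_h=\sum_i X_i^\dagger X_i\;,
\end{equation}
so the reduced Planck mass is $M_P^2=M_5^3\ell$. From~\cite{RSS,Buch} we take the
one-loop correction, in the form given in eq.~(2.3) of~\cite{GRS}:\footnote{We follow the
normalization of~\cite{warp,GRS}. The bulk term of $\Omega$ is written with an extra
factor $1/2$ in~\cite{RSS}. The values of $\omega$ below do not depend on this.}
\begin{equation}
\Delta\Omega=\frac{\zeta(3)}{6\pi^2\ell^2}\left[\frac32
+\frac{Q^\dagger Q+\Omega_h}{M_5^3\ell}
+\frac{Q^\dagger Q\,\Omega_h}{M_5^6\ell^2}+\cdots\right].
\label{loop}
\end{equation}
The brane-to-brane operator $Q^\dagger Q\,\Omega_h$ thus has coefficient
\begin{equation}
\kappa=\frac{\zeta(3)}{6\pi^2M_P^4\,\ell^2}>0\;.
\end{equation}

We assume that the hidden sector breaks supersymmetry in the rigid limit, with vacuum
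energy density $V>0$. Its masses, VEVs and strong scales, collectively denoted by
$\Lambda$, lie far below $1/\ell$. In the application of section 7,
$\Lambda\ell\sim10^{-5}$. Except in section 6, the hidden couplings are perturbative at
$1/\ell$, and we call $\epsilon$ their loop expansion parameter at that scale.

\subsection{The computation}

Give each $X_i$ a wave function $Z_i$ at the scale $1/\ell$, and define
\begin{equation}
\omega_i=\frac{\partial\ln V}{\partial\ln Z_i}\;,\qquad \omega=\sum_i\omega_i\;,
\end{equation}
with the holomorphic couplings held fixed. We first show that the brane-to-brane mass is
\begin{equation}
m_0^2=\kappa\,V\,\big[\,\omega+O(\epsilon)+O(\Lambda\ell)\,\big]\;.
\label{master}
\end{equation}
We then compute $\omega$ without computing $V$. Our main result concerns a simple gauge
group with no superpotential. Let $t$ be the total Dynkin index of the matter, $h$ that
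of the adjoint, and $b=3h-t>0$. Then
\begin{equation}
\boxed{\;m_0^2=+\,\frac{4t}{b}\;\frac{\zeta(3)\,V}{6\pi^2M_P^4\,\ell^2}\;
\big[1+O(\epsilon)+O(\Lambda\ell)\big]\;.}
\label{main}
\end{equation}
The strong dynamics is included exactly. Table~1 collects this and other cases.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|}
\hline
hidden sector & $\omega$ & section\\
\hline
elementary $F$-term~\cite{RSS,Buch} & $-1$ & 4.2\\
SU(5) with ${\bf 10}+\bar{\bf 5}$ & $+8/13$ & 5.1\\
SO(10) with $\bf 16$ & $+4/11$ & 5.1\\
chiral SU($N$), $N\ge7$ odd & $+2(7N-3)/[(3N-7)(2N+3)]$ & 5.2\\
SU(3) with a baryon $F$-term & $+1/5$ & 5.3\\
metastable SQCD & $-2(3N_c-2N_f)/(3N_c-N_f)$ & 5.3\\
\hline
\end{tabular}
\caption{\em Values of $\omega$ in the weak coupling limits specified in the text.}
\end{table}

\section{Effective theory below the compactification scale}

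\subsection{Operators}

We integrate out the Kaluza--Klein modes at $\mu=1/\ell$. Since $\Lambda\ell\ll1$, this
is a perturbative and supersymmetric matching, and it produces local operators built
from the elementary fields $X_i$. In particular, $\Omega_h$ in eq.~(\ref{loop}) cannot be
replaced by the low-energy K\"ahler potential of hidden composites. The gravitons in the
loop resolve their constituents.

To read off a scalar mass we take $Q$ to be a constant superfield, $Q=q$. Operators in
which derivatives act on $Q$ then drop out. These include the operators from single
graviton exchange, which involve the visible supercurrent. What remains has the form
\begin{equation}
\kappa\,c_{\cal O}\,\ell^{\,\Delta-2}\int d^4\theta\;Q^\dagger Q\,{\cal O}\;,
\label{ops}
\end{equation}
where ${\cal O}$ is a gauge-invariant hidden scalar superfield of dimension $\Delta$.
Such a term contributes through $\langle[{\cal O}]_D\rangle$.

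If ${\cal O}$ is chiral or antichiral, $[{\cal O}]_D$ is a total derivative and has no
VEV. This disposes of polynomials in $X$ and of $W^\alpha W_\alpha$. Moreover the hidden
gauge kinetic function is holomorphic, so it cannot depend on $Q^\dagger Q$. There is
therefore no independent coupling of $|q|^2$ to the hidden gluon condensate.

The lowest non-chiral operators are the bilinears $X^\dagger X$, with $\Delta=2$. All
others are suppressed by at least one power of $\Lambda\ell$. At zeroth order in the
hidden couplings the coefficients of the bilinears are given by eq.~(\ref{loop}). We are
left with
\begin{equation}
\kappa\int d^4\theta\;Q^\dagger Q\sum_ic_i\,X_i^\dagger X_i\;,\qquad c_i=1+O(\epsilon)\;,
\label{ci}
\end{equation}
with the operators renormalized at $\mu=1/\ell$, so that $c_i$ contains no large logarithm.

\subsection{The soft mass}

For constant $q$, eq.~(\ref{ci}) changes the hidden Wilsonian action only by setting
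$Z_i=1+\kappa c_i|q|^2$. This way of viewing the operator was used at tree level
in~\cite{GRS}, but it holds for the full path integral. The potential for $q$ is thus the
exact hidden vacuum energy at these values of $Z_i$,
\begin{equation}
V\big(Z_i=1+\kappa c_i|q|^2\big)=V+\kappa|q|^2\,V\sum_ic_i\,\omega_i+O(\kappa^2)\;,
\label{FH}
\end{equation}
which gives eq.~(\ref{master}). Equivalently,
$\langle[X_i^\dagger X_i]_D\rangle=-\omega_iV$. There is no additive ambiguity in $V$,
because the supersymmetry algebra fixes the zero of the energy.

The lower components of $X^\dagger X$ are negligible. Its $\theta^2$ component sources
$F_Q$, which affects the mass only at order $\kappa^2$. It also multiplies the auxiliary
fields of the radion and of the compensator. These are of order
$m_{3/2}\sim\sqrt V/M_P$, and give a relative correction of order $\Lambda/M_P$.

\section{Vacuum energy and wave functions}

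\subsection{A sum rule}

Let the gauge group have factors $G$, with holomorphic couplings $g_{{\rm hol},G}$, adjoint
indices $h_G$, matter indices $t_{Gi}$, and $b_G=3h_G-\sum_it_{Gi}$. Let the superpotential
be $\sum_a\lambda_aO_a$, where $O_a$ has degree $n_{ai}$ in $X_i$ and total degree $n_a$.
For simplicity we take the anomalous dimensions $\gamma_i=-d\ln Z_i/d\ln\mu$ to be diagonal.

The rescaling $X_i\to Z_i^{-1/2}X_i$ removes the wave functions. Its Jacobian is the
Konishi anomaly, which is one-loop exact in the Wilsonian action~\cite{Kon,SV,AM}. The
theory therefore depends on the $Z_i$ only through
\begin{equation}
s_G={\rm Re}\,\frac{8\pi^2}{g_{{\rm hol},G}^2}-\sum_it_{Gi}\ln Z_i\;,\qquad
y_a=|\lambda_a|^2\,\mu^{2(n_a-3)}\prod_iZ_i^{-n_{ai}}\;.
\label{inv}
\end{equation}
In terms of the physical gauge coupling, $s=8\pi^2/g^2+h\ln g^2$. Phases are unaffected by
the rescaling and we suppress them. Dimensional analysis gives $V=\mu^4f(s_G,y_a)$.
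Defining $w_G=-\partial\ln f/\partial s_G$ and $u_a=\partial\ln f/\partial\ln y_a$, we have
\begin{equation}
\omega_i=\sum_Gt_{Gi}\,w_G-\sum_an_{ai}\,u_a\;.
\label{chain}
\end{equation}
The holomorphic gauge couplings run at one loop and the $\lambda_a$ do not run, so
\begin{equation}
\frac{ds_G}{d\ln\mu}=b_G+\sum_it_{Gi}\gamma_i\;,\qquad
\frac{d\ln y_a}{d\ln\mu}=2(n_a-3)+\sum_in_{ai}\gamma_i\;.
\label{RG}
\end{equation}
The vacuum energy does not depend on $\mu$. Using eq.~(\ref{chain}), this condition reads
\begin{equation}
\sum_Gb_G\,w_G+2\sum_a(3-n_a)\,u_a+\sum_i\gamma_i\,\omega_i=4\;.
\label{CS}
\end{equation}

Suppose that there is a non-anomalous $R$-symmetry with charges $r_i$. It may be
spontaneously broken. The conditions $\sum_in_{ai}r_i=2$ and
$h_G+\sum_it_{Gi}(r_i-1)=0$ imply
\[
\sum_i(2-3r_i)\,n_{ai}=2(n_a-3)\;,\qquad \sum_i(2-3r_i)\,t_{Gi}=b_G\;.
\]
Eqs.~(\ref{chain}) and (\ref{CS}) then combine into the exact sum rule
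\begin{equation}
\sum_i\,(2-3r_i+\gamma_i)\,\omega_i=4\;.
\label{sum}
\end{equation}
If all fields can be given the same charge $r\ne2/3$, it follows that
\begin{equation}
\omega=\frac{4}{2-3r}+O(\epsilon)\;.
\label{uniform}
\end{equation}
In this case $m_0^2$ is positive for $r<2/3$ and negative for $r>2/3$.

\subsection{Tests}

The sign of our result depends on that of the anomaly in eq.~(\ref{inv}), so we test the
formulae in three ways.

First, in a classical gauge theory with a common $Z$, the vacuum energy is the minimum of
$|\partial W|^2/Z+\frac12g^2Z^2(X^\dagger T^aX)^2$. Hence $\omega V=D^2-|F|^2$, and we
recover eq.~(\ref{DF}). For a linear superpotential $r=2$, and eq.~(\ref{uniform}) gives
the value $\omega=-1$ of~\cite{RSS,Buch}.

Second, consider the SU(3)$\times$SU(2) model~\cite{ADS2} with Yukawa coupling
$\lambda\ll g_2\ll g_3$. The vacuum lies at large field values and is dominated by
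elementary $F$-terms, so $\omega$ must be $-1$. On the other hand
$V\propto|\lambda|^{10/7}\Lambda_3^4$, with $\Lambda_3^7=\mu^7e^{-s}$. Thus $u=5/7$ and
$w=4/7$. Since SU(3) has two flavors, eq.~(\ref{chain}) gives
\begin{equation}
\omega=2\cdot\frac47-3\cdot\frac57=-1\;.
\end{equation}
This checks both the sign and the normalization of the anomalous term.

Third, eq.~(\ref{sum}) can be obtained at lowest order without the Jacobian. The multiplet
of a conserved $R$-current obeys
$\bar D^{\dot\alpha}{\cal R}_{\alpha\dot\alpha}=\bar D^2D_\alpha U$, where
$U=\sum_i(1-\frac32r_i)X_i^\dagger X_i$ in the ultraviolet~\cite{KS,ABK}. This equation
makes $[U]_D$ a universal multiple of $T^\mu_{\ \mu}$, up to a total derivative. For a linear
superpotential $U=-2X^\dagger X$ and $V=|F|^2$, which fixes the multiple:
\begin{equation}
\langle[U]_D\rangle=-2V\;.
\end{equation}
Since $\langle[X_i^\dagger X_i]_D\rangle=-\omega_iV$, this is eq.~(\ref{sum}) with $\gamma_i=0$.

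\section{Strongly coupled hidden sectors}

\subsection{Models without superpotential}

With a simple gauge group and no superpotential, $w$ is the only unknown.
Eq.~(\ref{chain}) gives $\omega_i=t_iw$, and eq.~(\ref{CS}) determines $w$:
\begin{equation}
\omega_i=\frac{4t_i}{b+\sum_jt_j\gamma_j}\;,\qquad \omega=\frac{4t}{b}+O(\epsilon)\;.
\label{pure}
\end{equation}
The anomalous dimensions are evaluated at $1/\ell$, where they are small. This proves
eq.~(\ref{main}). For SU(5), $t=\frac32+\frac12$ and $h=5$. For SO(10), $t=2$ and $h=8$.
Therefore
\begin{equation}
\omega_{\rm SU(5)}=\frac8{13}\;,\qquad \omega_{\rm SO(10)}=\frac4{11}\;.
\end{equation}
In particular, the condensate left undetermined in~\cite{GRS} is
$\langle[\Omega_h]_D\rangle=-\frac8{13}V$.

The sign has a simple origin. A visible VEV increases the hidden wave functions. This
weakens the superpotential couplings, which is why $\omega<0$ for an elementary $F$-term.
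Through the anomaly, however, it strengthens the gauge coupling. When the strong scale is
the only parameter, the vacuum energy must rise.

The only dynamical input is that these theories break supersymmetry, for which we rely on
the standard arguments of~\cite{ADS1,MV,Mur}. We need neither their spectrum nor their
pattern of global symmetry breaking.

\subsection{Models with a Yukawa coupling}

With a second coupling the sum rule is not sufficient. We can still find $\omega$ if the
running drives the ratio of the two couplings to a fixed value~\cite{PR}.

Take a simple group and one cubic coupling $y$. Let $X_i$ be irreducible under the gauge and
global symmetries, with $d_i$ components and gauge Casimir $C_i$. With a suitable constant
absorbed in $y$, the one-loop anomalous dimensions are $8\pi^2\gamma_i=n_iy/d_i-2C_ig^2$.
Define
\begin{equation}
\alpha_1=\sum_i\frac{n_i^2}{d_i}\;,\quad
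\alpha_2=\sum_i\frac{n_it_i}{d_i}\;,\quad
\alpha_3=2\sum_in_iC_i\;,\quad p=\frac{\alpha_3-b}{b}\;,
\end{equation}
and assume $0<p<1$. By eq.~(\ref{RG}), the ratio $\rho=y/g^2$ obeys
$d\ln\rho/d\ln g^2=-p\,(\rho/\rho_*-1)$ at one loop, with $\rho_*=(\alpha_3-b)/\alpha_1$.
The solution is
\begin{equation}
\rho_*/\rho-1\propto g^{-2p}\;,
\label{attr}
\end{equation}
so $\rho_*$ is attractive in the infrared. Next consider
\begin{equation}
I=s-\frac{\alpha_2}{\alpha_1}\ln y+k\ln g^2\;,\qquad
k=\frac1b\Big(\frac{\alpha_2\alpha_3}{\alpha_1}-2\sum_it_iC_i\Big)\;.
\end{equation}
The terms of order $y$ and $g^2$ cancel in its derivative, and $dI/d\ln\mu=b+O(g^4)$.

Now run from $\mu=1/\ell$, where the coupling is $g$, down to the scale $\mu_0$ at which it
reaches a fixed perturbative value $g_0$. We have
\begin{equation}
V=\mu_0^4\,f_0\big(\rho(\mu_0)\big)\;,\qquad
b\ln\frac{\mu_0}{\mu}=I(\mu_0)-I(\mu)+\int_{g^2}^{g_0^2}dg'^2\,E\big(g'^2,\rho(g')\big)\;,
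\label{mu0}
\end{equation}
where $E$ is regular and comes from the $O(g^4)$ terms. The strong dynamics is contained in
$f_0$. We assume that it is non-zero and continuously differentiable near the attractor.

Vary all $\ln Z_i$ by $\delta$. At the scale $\mu$ this changes $s$ by $-t\delta$, $\ln y$ by
$-3\delta$, and $\ln g^2$ by $O(g^2)\delta$. By eq.~(\ref{attr}), it changes $\rho(g')$ by
$O\big((g/g')^{2p}\big)\delta$. The variations of $\ln f_0$, of $I(\mu_0)$ and of the integral
in eq.~(\ref{mu0}) are then all $O(g^{2p})\delta$. Only that of $I(\mu)$ survives as $g\to0$
at fixed $\rho$, and
\begin{equation}
\omega=\frac4b\Big(t-\frac{3\alpha_2}{\alpha_1}\Big)+O(g^{2p})\;.
\label{yuk}
\end{equation}
The limit does not depend on the initial value of $\rho$.

We apply this to the models of~\cite{ADS2}, which have gauge group SU($N$) with $N\ge7$ odd,
one antisymmetric tensor $X$ and $N-4$ antifundamentals $\bar X_a$. The flat directions are
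lifted by $W=\lambda J^{ab}X\bar X_a\bar X_b$, where $J$ is the symplectic form on the first
$N-5$ flavors. The data are
\[
\begin{array}{c|cccc}
 & d_i & t_i & n_i & C_i\\ \hline
X & N(N-1)/2 & (N-2)/2 & 1 & (N-2)(N+1)/N\\
\bar X_{1,\dots,N-5} & N(N-5) & (N-5)/2 & 2 & (N^2-1)/2N\\
\bar X_{N-4} & N & 1/2 & 0 & (N^2-1)/2N
\end{array}
\]
They give $t=N-3$, $b=2N+3$, and
\[
\alpha_1=\frac{2(3N-7)}{N(N-1)(N-5)}\;,\qquad \alpha_2=\frac{2N-3}{N(N-1)}\;,\qquad
p=\frac{2N^2-5N-6}{N(2N+3)}\;.
\]
Thus $0<p<1$, and
\begin{equation}
\omega\to\frac{2\,(7N-3)}{(3N-7)(2N+3)}>0
\end{equation}
for the whole family. Continued to $N=5$, where the Yukawa coupling disappears, this gives
$8/13$. The limit is approached slowly, since $p=57/119$ for $N=7$. At realistic couplings
this result is therefore less accurate than eq.~(\ref{pure}).

\subsection{Models with a composite $F$-term}

One might suspect that a positive $\omega$ always hides large $D$-terms. We now give a model
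whose low-energy theory is weakly coupled, has no gauge fields, and still has $\omega>0$.

Take SU(3) with four flavors $X^i,\tilde X_j$, sixteen singlets $S$ and four singlets $\tilde S$.
Denote the mesons by $M=X\tilde X$ and the baryons by $B_i=(XXX)_i$ and
$\tilde B^j=(\tilde X\tilde X\tilde X)^j$. The superpotential is
\begin{equation}
W=\eta\,SM+\frac1{M_*}\,\tilde S\tilde B+\lambda\,B_4\;,\qquad
\frac{\lambda}{\eta}\ll\frac{\Lambda}{M_*}\ll\eta\ll1\;,
\label{baryon}
\end{equation}
with $M_*\gg1/\ell$. The gauge theory confines at $\Lambda$. Below this scale $M$, $B$ and
$\tilde B$ are independent fields, with the additional superpotential
$(BM\tilde B-\det M)/\Lambda^5$~\cite{Sei}.

The pairs $(S,M)$ get a mass $m\sim\eta\Lambda$, and the pairs $(\tilde S,\tilde B)$ a smaller
mass $\tilde m\sim\Lambda^2/M_*$. Integrating them out leaves the four $B_i$ with
$W=\lambda B_4$, which breaks supersymmetry with $F\sim\lambda\Lambda^2$. The hierarchy in
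eq.~(\ref{baryon}) ensures $F\ll m\tilde m$, so the massive fields are stable at the origin.

Let $Y$ be the running coupling of $BM\tilde B$ for canonical fields. Up to terms suppressed
by $\tilde m^2/m^2$, the one-loop K\"ahler potential is
\begin{equation}
\Delta K=-\frac{{\cal M}^2}{4\pi^2}\Big(\ln\frac{{\cal M}^2}{m^2}-1\Big)\;,\qquad
{\cal M}^2=m^2+|Y|^2B^\dagger B\;.
\end{equation}
Its quartic term is negative, so $B=0$ is a minimum of the potential.

Between $\Lambda$ and $m$ the anomalous dimensions are
$\gamma_B=\gamma_{\tilde B}=4\gamma_M=4|Y|^2/8\pi^2$. For large $L=\ln(1/\eta)$ this gives
$|Y(m)|^2\simeq8\pi^2/9L$ and $Z_B\propto L^{4/9}$. Hence
\begin{equation}
V\propto|\lambda|^2\,\Lambda^4\,L^{-4/9}\;.
\end{equation}
The constant of proportionality is unknown but is not needed. We read off $u_\lambda=1$ and
$u_\eta=2/9L$, while the dependence on $M_*$ is negligible. Here $t=4$ and $b=5$, so
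eq.~(\ref{CS}) gives $w=4/5+O(\epsilon)$. Then eq.~(\ref{chain}) yields
\begin{equation}
\omega=\frac{16}{5}-3-3u_\eta=\frac15-\frac{2}{3L}\;,
\end{equation}
up to $O(\epsilon)$ and higher orders in $1/L$. This is positive for small enough $\eta$.
Applying eq.~(\ref{DF}) to the composite auxiliary field would give the wrong sign. The
result agrees with the finding of~\cite{AR} that a squark mass $m^2$ in this gauge theory
gives the baryons a squared mass $-m^2/5$.

Compositeness does not always reverse the sign. In the metastable vacuum of SQCD with quark
mass $m_X\ll\Lambda$ and $N_c<N_f<\frac32N_c$, one has $V\propto|m_X|^2\Lambda^2$ up to
logarithms~\cite{ISS}. Then $u=1$ and $w=2/b$, so $\omega=2N_f/(3N_c-N_f)-2<0$, with
corrections of order $1/\ln(\Lambda/m_X)$.

\section{Hidden sectors near an interacting fixed point}

So far the hidden sector was perturbative at $1/\ell$. Let it now be a superconformal theory,
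minimally coupled to the supergravity fields at the boundary. It is perturbed by couplings
that are small at $1/\ell$ and break supersymmetry at $\Lambda$. There need not be any operator
$\Omega_h$, so we must find what replaces it in eq.~(\ref{loop}).

\subsection{The brane-to-brane operator}

By unitarity, a non-trivial scalar superconformal primary that is neither chiral nor
antichiral has $\Delta\ge2$. Equality holds only for the multiplets $J_A$ of conserved flavor
currents (see e.g.~\cite{GKSTW}). The leading term in eq.~(\ref{ops}) is therefore
$\kappa\,Q^\dagger Q\,c^AJ_A$. The corrections are of order $(\Lambda\ell)^{\Delta'-2}$, where
$\Delta'$ is the lowest dimension above 2 among these primaries.

Let $F_A$ be the flavor generators and $\tau_{AB}=-3\Tr RF_AF_B$ the coefficient of
$\langle J_AJ_B\rangle$~\cite{AFGJ}. Here $R$ is the superconformal $R$-charge and traces denote
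't~Hooft anomalies. The matrix $\tau_{AB}$ is positive. We claim that
\begin{equation}
c^A=(\tau^{-1})^{AB}\,\Tr F_B\;.
\label{anom}
\end{equation}

To show this, switch off the perturbation and match the response of $\langle J_B\rangle$ to a
distant source $Q^\dagger Q$, at order $M_5^{-6}$. The local operator contributes
$\kappa\,c^A\tau_{AB}$ times a universal function of the distance.

In the 5D theory, diagrams with one supergravity line ending on the visible brane couple to
the visible supercurrent, not to $Q^\dagger Q$. The other diagrams of this order have at most
two lines ending on the hidden brane. There they couple to the hidden supercurrent ${\cal J}$.
Since $\langle{\cal J}J_B\rangle=0$, the hidden sector enters only through
$\langle{\cal J}{\cal J}J_B\rangle$. The same holds for the diagrams of the low-energy theory
that are subtracted in the matching.

At separated points, superconformal symmetry fixes $\langle{\cal J}{\cal J}J_B\rangle$ up to one
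constant, which is proportional to the mixed gravitational anomaly $\Tr F_B$
(\cite{Osb}; see also appendix A.1 of~\cite{PSD}). Contact terms at the position of $J_B$ do
not affect the matching at long distance. Contact terms between the two supercurrents do,
since they are the seagull vertices. They are fixed by local superconformal invariance, up to
an invariant local term linear in the currents. Such a term can contain no curvature, because
$J_A$ already has the dimension required of a $D$-term. The only candidate is the covariant
$D$-term of $J_A$ itself, which vanishes for a linear multiplet.

It follows that $c^A\tau_{AB}={\cal N}\,\Tr F_B$, with ${\cal N}$ independent of the hidden
sector. For one free chiral field of unit charge, $J=X^\dagger X$ and $\tau=\Tr F=1$, while
eq.~(\ref{loop}) gives $c=1$. Hence ${\cal N}=1$, which establishes eq.~(\ref{anom}).

\subsection{The soft mass}

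A constant $q$ now produces a source $v^A=\kappa|q|^2c^A$ for $\int d^4\theta\,J_A$. It can be
removed by a complexified flavor transformation~\cite{GKSTW}, which acts on the couplings as in
eq.~(\ref{inv}). With a single coupling, dimensional analysis does the rest.

If the perturbation is $W=\lambda O$, with $O$ of dimension $\Delta<3$ and charges $q_A$, then
$|\lambda|^2\to|\lambda|^2e^{-v^Aq_A}$ and $V\propto|\lambda|^{4/(3-\Delta)}$. Therefore
\begin{equation}
\omega=-\frac{2}{3-\Delta}\;\Tr F_A\,(\tau^{-1})^{AB}\,q_B\;.
\label{relevant}
\end{equation}
If instead a simple flavor subgroup with generators $T^a$ is weakly gauged, define
$\Tr F_AT^aT^b=k_A\delta^{ab}$ and $-3\Tr RT^aT^b=t\,\delta^{ab}$, with $b=3h-t>0$. Then
$s\to s-v^Ak_A$, and
\begin{equation}
\omega=\frac4b\;\Tr F_A\,(\tau^{-1})^{AB}\,k_B+O(g^2)\;.
\end{equation}
For free fields these expressions reduce to $-1$ for a linear superpotential and to $4t/b$.
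If all $\Tr F_A$ vanish, brane-to-brane mediation is suppressed by a power of $\Lambda\ell$.

As an example, take a model of the type considered in~\cite{Ibe}: SU(2) with four doublets $X$,
six singlets $S$ coupled by $W=SXX$, and six further doublets $P$, at its fixed point. A mass
term $O=PP$ triggers supersymmetry breaking. Barring accidental symmetries there is one abelian
flavor current, with charges $(X,S,P)=(1,-2,-\frac23)$. Then $\Tr F=-12$ and $q=-\frac43$, so
eq.~(\ref{relevant}) gives $\omega=-32/[\tau(3-\Delta)]<0$. The sign follows without knowing
any anomalous dimension.

\section{Discussion}

\subsection{General analysis}

The second term of eq.~(\ref{loop}) adds the known radion-mediated mass. The total is
\begin{equation}
m_0^2=\frac{\zeta(3)}{6\pi^2M_P^2\ell^2}
\left[\frac{\omega V}{M_P^2}-\frac{12|F_T|^2}{\ell^2}\right].
\label{total}
\end{equation}
Let $P(T)$ be the superpotential that stabilizes the radion, and $F_\phi$ the auxiliary field of
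the compensator. At leading order the non-derivative Lagrangian is
\begin{equation}
{\cal L}=-3M_5^3\big(\ell|F_\phi|^2+2\,{\rm Re}\,F_TF_\phi^*\big)
+2\,{\rm Re}\big(3F_\phi P+F_TP'\big)-V\;.
\label{aux}
\end{equation}
The auxiliary field equations are $P'=3M_5^3F_\phi^*$ and $P=M_5^3(\ell F_\phi+F_T)^*$, so that
$m_{3/2}=|P|/M_P^2=|F_\phi+F_T/\ell|$. The cosmological constant vanishes when
\begin{equation}
V=3M_P^2\big(m_{3/2}^2-|F_T|^2/\ell^2\big)\;.
\label{cc}
\end{equation}
This eliminates the one quantity that we could not compute. Setting
$|F_T|/\ell=m_{3/2}\sin\vartheta$, we get
\begin{equation}
m_0^2=\frac{\zeta(3)\,m_{3/2}^2}{2\pi^2M_P^2\ell^2}\,
\big(\omega\cos^2\vartheta-4\sin^2\vartheta\big)\;.
\end{equation}
The mass is positive for $\tan^2\vartheta<\omega/4$, that is $\tan^2\vartheta<2/13$ in the
SU(5) model.

The number $\omega$ is a property of the hidden sector alone. Warping and positive localized
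Einstein terms change $\kappa$ but keep it positive~\cite{RSS,warp}. The signs in Table~1 thus
apply to the brane-to-brane term in those geometries too, as long as $\Lambda$ lies well below
the momenta that dominate the loop.

\subsection{Radius stabilization by gaugino condensation}

In the model of Luty and Sundrum~\cite{LS}, $P=P_0+P_1e^{-aT}$. Stationarity of
eq.~(\ref{aux}) in $T$ gives $6M_5^3|F_\phi|^2+F_TP''=0$. Since $P''=-aP'$, we recover the
known suppression of the radion auxiliary field~\cite{LS,GRS},
\begin{equation}
\frac{F_T}{\ell}=x\,F_\phi\;,\qquad x=\frac{2}{a\ell}\simeq\frac1{\ln(M_P/m_{3/2})}\simeq\frac1{30}\;.
\end{equation}
Eqs.~(\ref{total}) and (\ref{cc}) then give
\begin{equation}
m_0^2=\frac{\zeta(3)\,|F_\phi|^2}{2\pi^2M_P^2\ell^2}\,\big[\,\omega\,(1+2x)-4x^2\,\big]\;.
\label{LSmass}
\end{equation}
For SU(5) the negative term is below one percent of the positive one, and
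$m_0^2\simeq0.04\,|F_\phi|^2/(M_P\ell)^2$.

Anomaly mediation gives the right-handed sleptons a squared mass
$-22g'^4|F_\phi|^2/(16\pi^2)^2\simeq-1.5\times10^{-5}|F_\phi|^2$, and a similar one to the
left-handed sleptons~\cite{RS}. Neglecting lepton Yukawa couplings, a universal addition to
these masses does not run at one loop. The sleptons are therefore lifted for
\begin{equation}
2\pi R\,M_P\lesssim50\;.
\end{equation}
Near this bound, and for $m_{3/2}\sim100$~TeV, we have $1/\ell\sim5\times10^{16}$~GeV and
$V^{1/4}\sim6\times10^{11}$~GeV. The hidden coupling at $1/\ell$ is then $8\pi^2/g^2\sim150$, and
$|\gamma_i|\lesssim0.05$. We thus expect corrections of a few percent to $8/13$. This is the regime
in which ref.~\cite{GRS} estimated the flavor-violating corrections to $m_0^2$ at about $10^{-3}$.

\section{Conclusions}

The brane-to-brane mass measures how the hidden vacuum energy responds to a rescaling of the
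hidden kinetic terms. Anomalies can fix this response even when the vacuum energy itself cannot
be computed. For the SU(5) and SO(10) models the mass is positive, with coefficients $8/13$ and
$4/11$. This answers the question raised in~\cite{GRS}. The minimal flat set-up of~\cite{RSS} can
therefore cure the sleptons of anomaly mediation with a one-parameter hidden sector. It needs no
localized Einstein term, no Planckian VEV and no choice of couplings to enhance $D$-terms.

We also found a positive mass for a family of SU($N$) models and for a composite $F$-term, in
the limits stated in section 5. For a hidden sector near an interacting fixed point, we showed
that the graviton loop couples to the flavor current selected by the mixed gravitational anomaly.

Some questions remain. We have not computed the $O(\epsilon)$ term in $c_i$, which is a two-loop
effect. With several couplings and no infrared attractor, the sum rule constrains $\omega$ but
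does not determine it. Finally, a complete model must generate $\mu$ and $B\mu$, which we have
not addressed.

\end{document}
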